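# Explicit models for the traceless SU(2) character varieties of all punctured spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirk showed that the traceless SU(2) character variety of the six-punctured sphere is a double cover of $\mathbb{CP}^3$ branched over a Kummer surface. We give a closed formula for such a covering and extend it to any number of punctures: one takes the positive spectral subspace of a skew-symmetric matrix of traces. In genus two this is an explicit bi-Lipschitz homeomorphism from the SU(2) character variety to $\mathbb{CP}^3$. These results follow from a description of the space of factorizations of an arbitrary orthogonal transformation into $k$ reflections.

## 1. Introduction

Let $R(S^2,k)$ be the space of $k$-tuples of traceless elements of SU(2) with product 1, modulo conjugation. Let $R(F_g)$ be the SU(2) character variety of the closed surface of genus $g$.

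### Previous results

Kirk [Ki, Theorem 1] proved that $R(S^2,6)$ is a double cover of $R(F_2)\cong\mathbb{CP}^3$ branched over a Kummer surface, and that its 16 singular points are cones on $S^2\times S^3$. The identification with $\mathbb{CP}^3$ is due to Narasimhan and Ramanan [NR] and passes through the Narasimhan–Seshadri correspondence [NS].

Choi [Ch] and, in 2026, Herald and Kirk [HK] proved $R(F_2)\cong\mathbb{CP}^3$ without that correspondence. Both proofs cut the space into pieces, and [HK] then applies Wall's classification of 6-manifolds. Ho, Jeffrey, Nguyen and Xia [HJNX] matched open dense subsets using Goldman flows. These arguments are specific to genus two, and they do not give a formula for a global homeomorphism.

For more punctures or higher genus, there are descriptions by holomorphic bundles and pencils of quadrics:

- Desale and Ramanan [DR] treat rank two bundles on hyperelliptic curves.
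- Kumar [Ku] obtains the double cover for an even number of punctures.
- Casagrande [Ca] treats an odd number of punctures.
- Ramanan [Ra] and Bhosle [Bh] treat orthogonal bundles, corresponding to local holonomies of order two.

They apply to representations through transcendental correspondences such as [NS, MS].

### The map

For unit vectors $x=(x_1,\dots,x_k)$ in $\mathbb R^d$, let $G(x)$ be the Gram matrix and let $A(x)$ be the skew-symmetric matrix with
$$A(x)_{jl}=\langle x_j,x_l\rangle\qquad(j<l).$$
Define
$$\Phi(x)=\bigoplus_{\lambda>0}\ker\big(A(x)-i\lambda\big)\subset\mathbb C^k .$$
We regard SU(2) as the unit sphere in $\mathbb H=\mathbb R^4$, so that $\langle x,y\rangle=\frac12\operatorname{tr}(xy^{-1})$. The traceless elements form the unit sphere in $\mathbb R^3$. The distance between two tuples is the Euclidean distance between their Gram matrices.

Let $OG(r,k)$ be the variety of $r$-dimensional subspaces of $\mathbb C^k$ that are isotropic for $\sum z_j^2$. The subspace $\Phi(x)$ is isotropic because $A(x)$ is skew. Let $q$ be the symmetric form with matrix $L=\operatorname{diag}(1,2,\dots,k)$, and put
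$$D_s=\{V\in OG(r,k):\operatorname{rank}q|_V\le s\},$$
$$\widetilde D_s=\{(V,w):V\in D_s,\ w\in\Lambda^sV^*,\ w\otimes w=\Lambda^s(q|_V)\}.$$
Thus $\widetilde D_s\to D_s$ is a double cover branched over $D_{s-1}$. Isotopies below are topological.

### Results

Let $\gamma_1,\dots,\gamma_5$ be $\sigma_1\otimes1,\ \sigma_2\otimes1,\ \sigma_3\otimes\sigma_1,\ \sigma_3\otimes\sigma_2,\ \sigma_3\otimes\sigma_3$, where the $\sigma_j$ are the Pauli matrices.

**Theorem 1.** *Write $\pi_1F_2=\langle g_1,\dots,g_4\mid g_1g_2g_3g_4=g_4g_3g_2g_1\rangle$. For an SU(2) representation $\rho$, let $x_1,\dots,x_5$ be the images of $g_1,\ g_2^{-1},\ g_3,\ g_4^{-1},\ (g_1g_2g_3g_4)^{-1}$. The largest eigenvalue of the Hermitian $4\times4$ matrix*
$$\Gamma(\rho)=\sum_{j}\operatorname{tr}(x_j)\,\gamma_j+i\sum_{j<l}\operatorname{tr}(x_jx_l^{-1})\,\gamma_j\gamma_l$$
*is simple, and its eigenline defines a semialgebraic bi-Lipschitz homeomorphism $R(F_2)\to\mathbb{CP}^3$. An ambient isotopy carries the image of the abelian locus to a Kummer quartic, and the central representations to its nodes.*

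The variety $OG(n,2n)$ has two components, each a copy of $SO(2n)/U(n)$. In parts (a) and (c) below we keep only the component containing the image.

**Theorem 2.** *Let $n,g\ge2$.*

*(a) The map $\Phi$ induces a semialgebraic bi-Lipschitz embedding of $R(S^2,2n)/(x\sim-x)$ in $SO(2n)/U(n)$. One ambient isotopy carries the images of the abelian locus, the binary dihedral locus and the whole space to $D_1\subset D_2\subset D_3$. The resulting identification lifts to a homeomorphism $R(S^2,2n)\cong\widetilde D_3$. Near each abelian point, $R(S^2,2n)$ is the cone of complex $(n-1)\times(n-1)$ matrices of rank at most one, with $x\mapsto-x$ acting by transposition.*

*(b) The map $\Phi$ embeds $R(S^2,2g+1)$ smoothly in $OG(g-1,2g+1)$, with image ambient isotopic to $D_0$.*

*(c) The map $\Phi$ induces a semialgebraic bi-Lipschitz embedding of $R(F_g)$, modulo the hyperelliptic involution, in $SO(2g+2)/U(g+1)$. The image is ambient isotopic to $D_4$, and $R(F_g)\cong\widetilde D_4$.*

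*(d) The map $\Phi$ embeds the twisted (odd degree) character variety of $F_g$ smoothly in $OG(g-1,2g+2)$, with image ambient isotopic to $D_0$.*

The tuples used in (c) and (d) are specified in §6. For $n=3$, Theorems 1 and 2(a) give Kirk's theorem with an explicit covering map.

Both theorems come from a statement about reflections. Let $r_x=1-2xx^\top$. For $c\in O(d)$, put
$$M(k,c)=\{x\in(S^{d-1})^k: r_{x_1}\cdots r_{x_k}\text{ is conjugate to }c\}/O(d).$$
Let $m=\operatorname{rank}(c-1)$. This space is empty unless $k=m+2r$ for an integer $r\ge0$, which we assume.

Let $c'$ be the restriction of $c$ to $\operatorname{im}(c-1)$. Let $\mathcal F$ be the conjugacy class in $O(k)$ of $\sqrt{-c'}\oplus J_0$, where the square root is the principal one and $J_0$ is an orthogonal complex structure on $\mathbb R^{2r}$. So $\mathcal F$ is a manifold of isotropic flags. For $U\in\mathcal F$, put $V_U=\ker(U-i)\in OG(r,k)$. If $c^2=1$, then $U\mapsto V_U$ identifies $\mathcal F$ with $OG(r,k)$.

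**Theorem 3.**

*(a) For every $c$ there is a homeomorphism*
$$\varphi:M(k,c)\to\{U\in\mathcal F:\operatorname{rank}q|_{V_U}\le d-m\}.$$
*It maps the tuples of rank $m+s$ diffeomorphically onto the locus where $q|_{V_U}$ has rank $s$. In particular, $M(k,c)\cong\mathcal F$ if $d\ge m+r$.*

*(b) If $c^2=1$, then $\Phi:M(k,c)\to OG(r,k)$ is a semialgebraic bi-Lipschitz embedding, and it is onto if $d\ge m+r$. Moreover $\Phi=f\circ\varphi$ for a homeomorphism $f$ of $OG(r,k)$ isotopic to the identity.*

*(c) Let $c=1$. Then $\varphi$ lifts to a homeomorphism from the corresponding quotient by $SO(d)$ onto $\widetilde D_d$. If $d\ge r$ and $J\in\mathcal F$, then $\Phi^{-1}(V_J)$ is the unique maximizer of $\log\det(J^\top A)$ on the convex set of all Gram matrices of $k$ unit vectors for which $J^\top A$ is symmetric positive definite.*

**What is new.** The abstract homeomorphism types in Theorems 1 and 2 can be deduced from the algebraic geometry cited above, and I do not claim them. To my knowledge, the map $\Phi$ and all the assertions about it are new, already in genus two. So is Theorem 3(a) for arbitrary $c$. I do not assert that $\Phi$ is holomorphic or symplectic.

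**Method.** The matrix $G(x)+A(x)$ is unipotent and upper triangular, so any two such matrices satisfy $\operatorname{tr}(S^{-1}S')=k$. This forces $\Phi$ to be injective (§3). We then deform the unipotent group to $O(k)$, and the quadric $q$ appears as the first-order term of the deformation (§4). No moduli of holomorphic bundles are used.

## 2. Accretive matrices

Matrices are real unless stated otherwise. We write $\mathrm{Sym}$ for the symmetric $k\times k$ matrices and $\|\cdot\|$ for the Frobenius norm. Symmetric matrices are restricted to complex subspaces as complex bilinear forms.

Write $G$ and $A$ for the symmetric and skew parts of a matrix $S$. Call $S$ *accretive* if it is invertible and $G\succeq0$. Put $T(S)=S^\top S^{-1}$, so that
$$1+T=2GS^{-1},\qquad 1-T=2AS^{-1}.\tag{1}$$
The group $GL_k$ acts by congruence, $S\mapsto gSg^\top$, and this conjugates $T$ by $g$.

Let $\mathcal N$ be the set of accretive $S$ for which $T(S)$ has the same characteristic polynomial as $U^2$, for $U\in\mathcal F$. It is closed in $GL_k$ and invariant under congruence. The spectrum of an accretive orthogonal matrix is determined by that of its square, so $\mathcal N\cap O(k)=\mathcal F$.

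Let $H_0$ be the group of unipotent upper triangular matrices. The next lemma is the classical Coxeter identity; compare [FW].

**Lemma 2.1.** *The map $x\mapsto S=G(x)+A(x)$ identifies $M(k,c)$ with $\{S\in\mathcal N\cap H_0:\operatorname{rank}G\le d\}$.*

*Proof.* Taking Gram matrices identifies $(S^{d-1})^k/O(d)$ with the set of accretive $S\in H_0$ with $\operatorname{rank}G\le d$. Let $X$ have columns $x_j$. Expanding the product gives
$$r_{x_1}\cdots r_{x_k}=1-2X\sum_{p\ge0}(1-S)^pX^\top=1-2(XS^{-1})X^\top .$$
By (1), $-T=1-2X^\top(XS^{-1})$. So the product and $-T$ have the same eigenvalues other than 1, with multiplicities. The same is true of $c$ and $-U^2$. ∎

**Lemma 2.2.** *Let $S=\Omega+N$, with $\Omega$ skew and $N\succeq0$. Then $S$ is invertible with $1+T(S)$ nilpotent if and only if $\Omega$ is invertible and $N\Omega^{-1}N=0$. In that case*
$$S^{-1}=\Omega^{-1}+\Omega^{-1}N\Omega^{-\top},\qquad(1+T)^2=0 .$$

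*Proof.* Suppose $1+T$ is nilpotent. By (1), $\Omega$ is invertible and $N\Omega^{-1}=(1+T)(1-T)^{-1}$ is nilpotent. The skew matrix $N^{1/2}\Omega^{-1}N^{1/2}$ is then nilpotent, hence zero. Conversely, if $N\Omega^{-1}N=0$, multiplication verifies the formula for $S^{-1}$, and $1+T=2N\Omega^{-1}$ has square zero. ∎

For $U\in\mathcal F$, let $E_U=\ker(U^2+1)\subset\mathbb R^k$ and
$$\mathcal C_U=\{N\succeq0:\operatorname{im}N\subset E_U,\ NUN=0\}.$$
The following is a real version of a normal form of Furtado and Johnson [FJ].

**Lemma 2.3.** *Fix $U\in\mathcal F$. Then $\mathcal N$ consists of the matrices $g(U+N)g^\top$ with $g\in GL_k$ and $N\in\mathcal C_U$. The symmetric part of such a matrix has rank $m+\operatorname{rank}N$.*

*Proof.* These matrices lie in $\mathcal N$ by Lemma 2.2. The symmetric part of $U$ vanishes on $E_U$ and is positive definite on $E_U^\perp$, which gives the rank.

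Let $S\in\mathcal N$. The operator $S^{-1}S^\top$ is conjugate to $T$ and preserves the bilinear form $u^\top Sv$. Its generalized $(-1)$-eigenspace is therefore orthogonal, on both sides, to the other generalized eigenspaces. So $S$ is congruent to $S_1\oplus S_2$, with $1+T(S_1)$ invertible and $1+T(S_2)$ nilpotent.

By (1), $S_1$ has positive definite symmetric part. It is congruent to $1+A_1$ with $A_1$ skew, and hence to the orthogonal matrix $U_1=(1+A_1)(1-A_1^2)^{-1/2}$. By Lemma 2.2, $S_2$ is congruent to $J_0+N$ with $N\succeq0$ and $NJ_0N=0$. Finally, $U_1\oplus J_0\in\mathcal N\cap O(k)=\mathcal F$. ∎

Let $\mathfrak p_U=\{W\in\mathrm{Sym}:U^\top WU=-W\}$, and let $\mathfrak p_U^\perp$ be its orthogonal complement in Sym. Part (b) below is a simple case of the Kostant–Sekiguchi correspondence; compare [Hu].

**Lemma 2.4.** *Let $V=V_U$.*

*(a) The map $Y\mapsto Y+U^\top YU$ is an automorphism of $\mathfrak p_U^\perp$. Restriction $\mathrm{Sym}\to\mathrm{Sym}^2V^*$ is onto, with kernel $\mathfrak p_U^\perp$. Elements of $\mathfrak p_U$ have image in $E_U$.*

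*(b) Restriction $\mathcal C_U\to\mathrm{Sym}^2V^*$ is a rank-preserving bijection. Its inverse is continuous, and smooth where the rank is constant, jointly in $U$ and the form.*

*(c) For $N\in\mathcal C_U$, we have $[N,U]\in\mathfrak p_U$ and $\|[N,U]\|=\sqrt2\|N\|$.*

*Proof.* Write forms in a unitary eigenbasis of $U$. The map $W\mapsto U^\top WU$ multiplies the block belonging to eigenvalues $(\lambda,\mu)$ by $\lambda\mu$. Since $U$ is accretive, $\lambda\mu=-1$ only when $\lambda=\mu=\pm i$. So $\mathfrak p_U$ consists of the forms supported on the blocks $V\times V$ and $\bar V\times\bar V$. This proves (a), and shows that $\operatorname{rank}W=2\operatorname{rank}W|_V$ for $W\in\mathfrak p_U$.

For $N\in\mathcal C_U$, put $W=N-U^\top NU\in\mathfrak p_U$. Then $W|_V=2N|_V$. The matrices $N$ and $U^\top NU$ are positive semidefinite with product zero, so they are the positive and negative parts $W_+$ and $W_-$ of $W$. Conversely, every $W\in\mathfrak p_U$ has $W_-=U^\top W_+U$, so $W_+\in\mathcal C_U$. The map $W\mapsto W_+$ is continuous, and smooth where the rank is constant. This proves (b). Part (c) follows from $[N,U]=WU$. ∎

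Let $\mathcal B$ be the vector bundle over $\mathcal F$ of triples $(U,Y,N)$, where $Y\in\mathfrak p_U^\perp$ and $N$ is symmetric with image in $E_U$. Let $Z\subset\mathcal B$ be the closed subset where $N\in\mathcal C_U$, and let $Z^s\subset Z$ be the part where $\operatorname{rank}N=s$. Define
$$\Psi(U,Y,N)=e^Y(U+N)e^Y .$$

**Lemma 2.5.** *There is a smooth action of $GL_k$ on $\mathcal B$ for which $\Psi$ is equivariant and each $Z^s$ is an orbit. The map $\Psi:Z\to\mathcal N$ is a homeomorphism.*

*Proof.* Fix $U$, write $E=E_U$ and $\mathfrak p=\mathfrak p_U$, and let $\Sigma=\{g:gUg^\top=U\}$. Inverting and transposing this equation shows that $\Sigma$ is closed under transposition. A positive definite $P$ lies in $\Sigma$ exactly when $U^\top PU=P^{-1}$, that is, when $\log P\in\mathfrak p$. Hence $\Sigma=\Sigma_0\exp\mathfrak p$, where $\Sigma_0$ is the centralizer of $U$ in $O(k)$. In particular, $\Sigma$ preserves the space $\mathrm{Sym}(E)$ of symmetric matrices with image in $E$.

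We use Mostow's decomposition [Mo]. If a subspace $\mathfrak p\subset\mathrm{Sym}$ satisfies $[\mathfrak p,[\mathfrak p,\mathfrak p]]\subset\mathfrak p$, then
$$O(k)\times\mathfrak p^\perp\times\mathfrak p\to GL_k,\qquad(u,Y,W)\mapsto ue^Ye^W,$$
is a diffeomorphism. (Equivalently, the normal exponential map of the totally geodesic submanifold $\exp\mathfrak p$ in the nonpositively curved space of positive definite matrices is a diffeomorphism.) Our $\mathfrak p$ satisfies the hypothesis, since it is defined by anticommutation with $U$. It follows that
$$GL_k\times_\Sigma\mathrm{Sym}(E)\to\mathcal B,\qquad[ue^Y,N]\mapsto(uUu^\top,uYu^\top,uNu^\top),$$
is a diffeomorphism. This defines the action, and $\Psi[g,N]=g(U+N)g^\top$.

An element of $\mathcal C_U$ of rank $s$ has the form $\sum_{a=1}^su_au_a^\top$, where the $u_a$ are a basis of an isotropic subspace of the symplectic space $(E,U)$. The group $Sp(E)\subset\Sigma$ is transitive on such bases. Thus $Z^s$ is an orbit.

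By Lemma 2.3, $\Psi(Z)=\mathcal N$. Choose a real polynomial $p$ with $p(t)\equiv1\pmod{(t+1)^2}$ that vanishes at the eigenvalues of $U^2$ other than $-1$. For $S=g(U+N)g^\top\in\mathcal N$, Lemma 2.2 gives $p(T)G=gNg^\top$. So $gNg^\top$ and $gUg^\top$ are continuous functions of $S$. They determine $[g,N]$ continuously, because the orbit of $U$ is semialgebraic and hence embedded. ∎

## 3. A trace inequality

For $0<\tau\le1$, put
$$\Lambda=\operatorname{diag}(\tau^{-1},\dots,\tau^{-k}),\qquad H_\tau=\{S:S^\top\Lambda S=\Lambda\}.$$
For $0\le\tau\le1$, put $M_\tau=\mathcal N\cap H_\tau$. Thus $M_1=\mathcal F$, and $M(k,c)\subset M_0$.

Let $\ell_\tau(K)$ be the symmetric matrix whose $(j,l)$ entry, for $j\le l$, is $K_{lj}+\tau^{l-j}K_{jl}$. The Lie algebra of $H_\tau$ is $\mathfrak h_\tau=\ker\ell_\tau$. When $S+1$ is invertible, let $\kappa(S)=(S-1)(S+1)^{-1}$. For $\tau>0$ and $K=\kappa(S)$,
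$$K^\top\Lambda+\Lambda K=2(S^\top+1)^{-1}(S^\top\Lambda S-\Lambda)(S+1)^{-1}.\tag{2}$$
For $j\le l$, the $(j,l)$ entry on the left is $\tau^{-l}\ell_\tau(K)_{jl}$. Hence $S\in H_\tau$ if and only if $\ell_\tau(\kappa(S))=0$. This equivalence also holds for $\tau=0$.

**Lemma 3.1.** *The set $\{(\tau,S):0\le\tau\le1,\ S\in M_\tau\}$ is compact.*

*Proof.* We have $|(S+1)v|^2-|(S-1)v|^2=4v^\top Gv$, and elements of $\mathfrak h_\tau$ have purely imaginary spectrum. So the accretive elements of $H_\tau$ are exactly the matrices $(1+K)(1-K)^{-1}$, for $K\in\mathfrak h_\tau$ of operator norm at most 1. The pairs $(\tau,K)$ form a compact set, and $\mathcal N$ is closed in $GL_k$. ∎

For invertible matrices of equal size, define
$$\delta(S,S')=\operatorname{tr}(S^{-1}S'+S'^{-1}S-2)=\operatorname{tr}\big(S^{-1}(S'-S)S'^{-1}(S'-S)\big).$$
For positive definite matrices, $\delta(P,P')=\|P^{-1/2}(P'-P)P'^{-1/2}\|^2$. On the other hand, all eigenvalues of an element of $H_\tau$ have modulus one. Therefore
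$$\delta(S,S')\le0\qquad\text{for }S,S'\in H_\tau.\tag{3}$$
If $\tau>0$, then $H_\tau$ is compact, and equality forces $S=S'$.

For the rest of this section assume $c^2=1$. By Lemma 2.3, the skew part of every $S\in\mathcal N$ has rank $2r$. The formula for $\Phi$ therefore defines a continuous, semialgebraic, $O(k)$-equivariant map $\Phi:\mathcal N\to OG(r,k)$, with $\Phi(U)=V_U$. It is a smooth function of the rank $2r$ matrix $A$.

**Lemma 3.2.** *Let $S,S'\in\mathcal N$ satisfy $\Phi(S)=\Phi(S')$. Let $P,P'$ be the restrictions of $(-A^2)^{1/2}$ and $(-A'^2)^{1/2}$ to their common image $E$. Then $\delta(S,S')\ge\delta(P,P')$.*

*Proof.* Use block matrices for $E^\perp\oplus E$. The skew parts are $0\oplus\Omega$ and $0\oplus\Omega'$, where $\Omega=JP$ and $\Omega'=JP'$ for the same complex structure $J$ on $E$.

The upper left blocks $B,B'$ of $S,S'$ are positive definite. Indeed, if $v\in E^\perp$ and $v^\top Gv=0$, then $Gv=Av=0$, so $v=0$.

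Apply to both matrices a congruence by $\begin{pmatrix}1&0\\ *&1\end{pmatrix}$ that makes $S$ block diagonal. This does not change $B$, $B'$, the skew parts or $\operatorname{tr}(S^{-1}S')$. Now $S=B\oplus(\Omega+N)$, and the lower right block of $S'$ is $\Omega'+N'$, with $N,N'\succeq0$.

The eigenvalue $-1$ of $T(S)$ has multiplicity $2r$, and $T(B)=1$. So Lemma 2.2 applies to $\Omega+N$. The product of a symmetric and a skew matrix has trace zero, and therefore
$$\operatorname{tr}(S^{-1}S')=\operatorname{tr}(B^{-1}B')+\operatorname{tr}(P^{-1}P')+\operatorname{tr}(\Omega^{-1}N\Omega^{-\top}N').$$
The last term is nonnegative. Exchanging $S$ and $S'$ and adding gives $\delta(S,S')\ge\delta(B,B')+\delta(P,P')\ge\delta(P,P')$. ∎

**Proposition 3.3.** *The map $\Phi$ is injective on each $M_\tau$, and bi-Lipschitz on $M_0$.*

*Proof.* Let $S,S'\in M_\tau$ have the same image. By (3) and Lemma 3.2, $\delta(S,S')=0$ and $A=A'$. The first equality gives $S=S'$ if $\tau>0$, and the second does so if $\tau=0$.

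On the compact set $M_0$, the map $\Phi$ is Lipschitz because it is smooth in $A$. For the reverse bound, let $S,S'\in M_0$, and put
$$\Delta=\|S-S'\|=\sqrt2\,\|A-A'\|,\qquad\eta=\operatorname{dist}(\Phi(S),\Phi(S')).$$
Below, $C$ denotes constants independent of $S,S'$; they exist by compactness. Choose $u\in O(k)$ with $u\Phi(S')=\Phi(S)$ and $\|u-1\|\le C\eta$. Then $S''=uS'u^\top$ satisfies $\|S''-S'\|\le C\eta$. The second formula for $\delta$, together with (3), gives
$$\delta(S,S'')\le\delta(S,S')+C\eta(\Delta+\eta)\le C\eta(\Delta+\eta).$$
Lemma 3.2 gives $\|A-A''\|^2\le C\,\delta(S,S'')$. Hence $\Delta^2\le C\eta(\Delta+\eta)$, and so $\Delta\le C\eta$. ∎

## 4. Deformation to a pencil of quadrics

In this section $c$ is arbitrary. We first prove two transversality statements.

**Lemma 4.1.** *If $0\le\tau<1$ and $S\in H_\tau$ is accretive, then $H_\tau$ is transverse at $S$ to the congruence orbit of $S$.*

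*Proof.* The two tangent spaces are $S\mathfrak h_\tau=\mathfrak h_\tau S$ and $\{XS+SX^\top\}$. Suppose that $\operatorname{tr}(\xi\,\cdot)$ vanishes on both, and put $\Theta=S\xi$. Vanishing on the second space says that $\xi S=-\Theta^\top$. Vanishing on the first then says that $\Theta$ and $\Theta^\top$ both annihilate $\mathfrak h_\tau$. That is,
$$\Theta_{lj}=\tau^{l-j}\Theta_{jl},\qquad\Theta_{jl}=\tau^{l-j}\Theta_{lj}\qquad(j<l).$$
So $\Theta$ is diagonal, with entries $\theta_j$. Also $\Theta S=S\xi S=-S\Theta$, which means $(\theta_j+\theta_l)S_{jl}=0$.

Suppose that $I=\{j:\theta_j\ne0\}$ is nonempty. Then the principal submatrix $S_I$ is a direct summand of $S$ with zero diagonal. This is impossible if $\tau=0$.

Let $\tau>0$. The symmetric part of $S_I$ is positive semidefinite with zero diagonal, so $S_I$ is skew. The relation $S_I^\top\Lambda_IS_I=\Lambda_I$ now gives $(S_I\Lambda_I)^2=-\Lambda_I^2$. Thus $S_I\Lambda_I$ commutes with $\Lambda_I^2$, whose diagonal entries are distinct. So $S_I$ is diagonal, hence zero, contradicting invertibility. Therefore $\xi=0$. ∎

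**Lemma 4.2.** *Let $V\in OG(r,k)$ and $W=\ker(q|_V)$. The map $\mathfrak{so}(k)\to\mathrm{Sym}^2W^*$, $a\mapsto[a,L]|_W$, is onto. Equivalently, the section $V\mapsto q|_V$ is transverse to the forms of each fixed rank.*

*Proof.* The two statements are equivalent because the tangent space at $q|_V$ to the forms of the same rank consists of the forms vanishing on $W$.

Since $O(k)$ is transitive on $OG(r,k)$, every complex skew matrix is the sum of a real one and one preserving $V$. The latter maps to zero, because $q(V,W)=0$. So we may allow $a$ to be complex.

A linear functional on $\mathrm{Sym}^2W^*$ has the form $\operatorname{tr}(\Xi\,\cdot)$, where $\Xi$ is complex symmetric with image in $W$. If it kills every $[a,L]$, then the skew matrix $[L,\Xi]$ vanishes, so $\Xi$ is diagonal. Since $W$ is isotropic, $\Xi^2=\Xi^\top\Xi=0$. Hence $\Xi=0$. ∎

The group $H_1=O(k)$ need not be transverse to the orbits, so we rescale near $\tau=1$. Put $\varepsilon=1-\tau$, and for $z=(U,Y,N)\in\mathcal B$ define
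$$\Psi_\varepsilon(z)=\Psi(U,\varepsilon Y,\varepsilon N),\qquad F(\varepsilon,z)=\varepsilon^{-1}\,\ell_{1-\varepsilon}\big(\kappa(\Psi_\varepsilon z)\big).$$
The numerator vanishes at $\varepsilon=0$. So $F$ extends smoothly to a neighbourhood of $[0,1]\times Z$ in $\mathbb R\times\mathcal B$. Let
$$Z_\varepsilon=\{z\in Z:F(\varepsilon,z)=0\}.$$
For $\varepsilon>0$, Lemma 2.5 shows that $\Psi_\varepsilon:Z_\varepsilon\to M_{1-\varepsilon}$ is a homeomorphism.

**Proposition 4.3.**

*(a) The projection $Z_0\to\mathcal F$ is a homeomorphism, and $iN|_{V_U}=q|_{V_U}$ on $Z_0$. Its inverse is smooth where the rank of $q|_{V_U}$ is constant.*

*(b) There is a smooth isotopy $h_\varepsilon$ of $\mathcal B$, with $h_0=\mathrm{id}$, that preserves each $Z^s$ and satisfies $h_\varepsilon(Z_0)=Z_\varepsilon$ for $0\le\varepsilon\le1$.*

*Proof.* **Step 1: the fibre at $\varepsilon=0$.** To first order in $\varepsilon$, we have $\Lambda=1+\varepsilon L$ and $\Psi_\varepsilon z=U+\varepsilon(YU+UY+N)$. Also $U^\top N=-UN$. Differentiating (2) gives
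$$F(0,z)=2(U^\top+1)^{-1}\widehat F(z)(U+1)^{-1},$$
where
$$\widehat F(z)=2(Y+U^\top YU)+[N,U]+U^\top LU-L .$$
On $V=V_U$ this restricts to
$$\widehat F(z)|_V=2\,(iN|_V-q|_V).\tag{4}$$
By Lemma 2.4(b), for each $U$ exactly one $N\in\mathcal C_U$ makes (4) vanish. By Lemma 2.4(a), exactly one $Y$ then makes $\widehat F$ vanish. The same lemma gives the stated regularity. This proves (a).

**Step 2: the set $\mathcal Z=\{(\varepsilon,z):0\le\varepsilon\le1,\ z\in Z_\varepsilon\}$ is compact.** It is closed, so we need only bound $Y$ and $N$. Step 1 does this at $\varepsilon=0$. Lemmas 2.5 and 3.1 do it when $\varepsilon$ is bounded away from 0.

Consider a sequence in $\mathcal Z$ with $\varepsilon\to0^+$. Put $S=\Psi_\varepsilon z$ and $\nu=\varepsilon(\|Y\|+\|N\|)$. By Lemma 3.1, $S$ approaches $M_1=\mathcal F$. So $\nu\to0$, by Lemma 2.5.

The relation $S^\top\Lambda S=\Lambda$ gives $\|S^\top S-1\|\le C\varepsilon$. By Taylor expansion, $S^\top S-1$ differs by at most $C\nu^2$ from
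$$2\varepsilon(Y+U^\top YU)+\varepsilon[N,U].$$
By Lemma 2.4, these two terms are orthogonal and their sum has norm at least $\nu/C$. Hence $\nu/\varepsilon$ is bounded, as required.

**Step 3: at each point of $\mathcal Z$, the restriction of $F(\varepsilon,\cdot)$ to the stratum $Z^s$ is a submersion to $\mathrm{Sym}$.** For $\varepsilon>0$, the map $\Psi_\varepsilon$ takes $Z^s$ diffeomorphically to a congruence orbit. Since $\ell_\tau\circ\kappa$ is a submersion cutting out $H_\tau$, the claim is Lemma 4.1.

For $\varepsilon=0$ we may use $\widehat F$ in place of $F$. Let $V=V_U$ and $W=\ker(q|_V)$. We use three kinds of variation.

- Varying $Y$ produces all forms vanishing on $V$, by Lemma 2.4(a).
- Modulo these, varying $N$ with fixed rank produces all forms on $V$ vanishing on $W$, by (4) and Lemma 2.4(b).
- Conjugating the whole triple by $e^{ta}$, for $a\in\mathfrak{so}(k)$, gives a derivative whose restriction to $W$ is $2[a,L]|_W$. By Lemma 4.2, these restrictions fill $\mathrm{Sym}^2W^*$.

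Together they span Sym.

**Step 4: the flow.** Each $Z^s$ is an orbit. By Step 3, the map $\mathfrak{gl}_k\to\mathrm{Sym}$, $\xi\mapsto d_zF(\xi\cdot z)$, is therefore onto at each point of $\mathcal Z$, and hence in a neighbourhood of $\mathcal Z$. There, the solution $\xi(\varepsilon,z)$ of least norm of
$$\partial_\varepsilon F+d_zF(\xi\cdot z)=0$$
is smooth. By Step 2, we can multiply it by a compactly supported function equal to 1 near $\mathcal Z$.

Let $h_\varepsilon$ be the flow of the resulting time-dependent vector field $\xi(\varepsilon,z)\cdot z$. Each trajectory has the form $g(\varepsilon)z(0)$ with $\dot g=\xi g$, so it stays in one orbit. Near $\mathcal Z$, the function $F$ is constant along trajectories. A trajectory that meets $\mathcal Z$ therefore stays in $\mathcal Z$ for all $\varepsilon\in[0,1]$. This proves (b). ∎

## 5. Proof of Theorem 3

**(a)** Identify $\mathcal F$ with $Z_0$, and put $\psi_\varepsilon=\Psi_\varepsilon\circ h_\varepsilon$. This is a continuous family of homeomorphisms $\mathcal F\to M_{1-\varepsilon}$, with $\psi_0=\mathrm{id}$.

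By Lemma 2.3 and Proposition 4.3, the symmetric part of $\psi_1(U)$ has rank $m+\operatorname{rank}q|_{V_U}$. The rank strata on both sides are manifolds, by Lemmas 4.1 and 4.2, and each map composing $\psi_1$ is a diffeomorphism on strata. By Lemma 2.1, we can take $\varphi$ to be the restriction of $\psi_1^{-1}$ to $M(k,c)$.

**(b)** By Proposition 3.3, the maps $f_\varepsilon=\Phi\circ\psi_\varepsilon$ form a continuous family of injective self-maps of the closed manifold $OG(r,k)$, starting at the identity. Each preserves the components, so by invariance of domain each is a homeomorphism. Thus $\Phi=f_1\circ\psi_1^{-1}$ maps $M_0$ homeomorphically onto $OG(r,k)$. It is bi-Lipschitz by Proposition 3.3. Finally, $M(k,c)=M_0$ when $d\ge m+r$.

**(c)** Here $m=0$. A symmetric form $\sum_{a=1}^du_a\otimes u_a$ has $d$-th exterior power $w\otimes w$ exactly for $w=\pm u_1\wedge\dots\wedge u_d$. Let
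$$\widetilde Z=\{(z,w):z\in Z,\ \operatorname{rank}N\le d,\ w\in\Lambda^d\mathbb R^k,\ w\otimes w=\Lambda^dN\}.$$
This is a two-sheeted covering over $Z^d$, and $w=0$ over the lower strata.

Since $h_\varepsilon$ preserves the strata, path lifting gives a bijection between the parts of $\widetilde Z$ over $Z_0$ and over $Z_1$. It is continuous where $w\neq0$. It is also continuous where $w=0$, because $|w|^2=\|\Lambda^dN\|$.

Over $Z_0$, the map $w\mapsto i^{d/2}w|_V$ identifies this space with $\widetilde D_d$, by Proposition 4.3(a). Over $Z_1$ we have $X^\top X=G=e^YNe^Y$. Taking $w$ to be the wedge of the rows of $Xe^{-Y}$ identifies the tuples modulo $SO(d)$ with the part over $Z_1$. All these maps are continuous bijections of compact Hausdorff spaces, and they commute with the covering involutions.

For the last assertion, let $S\in M_0$ satisfy $\Phi(S)=V_J$, and write $A=JP$. Let $S'\in H_0$ be any accretive matrix with $A'=JP'$ and $P'$ positive definite. Lemma 2.2 gives
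$$k=\operatorname{tr}(S^{-1}S')\ge\operatorname{tr}(P^{-1}P').$$
By the inequality of arithmetic and geometric means, $\det P'\le\det P$, with equality only if $P'=P$, that is, $S'=S$. ∎

## 6. Proofs of Theorems 1 and 2

The dictionary between points of $S^3$ and surface representations used here is that of Fan and Whang [FW].

For $x\in SU(2)^{2n}$, put
$$\alpha=x_1\bar x_2x_3\cdots\bar x_{2n},\qquad\beta=\bar x_1x_2\bar x_3\cdots x_{2n}.$$
On $\mathbb H$ we have $r_x(v)=-x\bar vx$. Hence
$$r_{x_1}\cdots r_{x_{2n}}(v)=\alpha v\bar\beta.\tag{5}$$
We also have Wick's formula
$$\operatorname{Pf}A(x)=\tfrac12\operatorname{Re}(\alpha+\beta).\tag{6}$$
To see this, let $\hat x=\begin{pmatrix}0&x\\\bar x&0\end{pmatrix}$, so that $\hat x\hat y+\hat y\hat x=2\langle x,y\rangle$. The right side of (6) is $\frac12\operatorname{Re}\operatorname{tr}(\hat x_1\cdots\hat x_{2n})$. Moving $\hat x_1$ past the other factors and using cyclicity gives the first-row expansion of the Pfaffian.

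The two components of $OG(n,2n)$ are distinguished by the sign of the Pfaffian of the corresponding complex structure $J$. If $\Phi(x)=V_J$, then $A(x)=P^{1/2}JP^{1/2}$ with $P$ positive definite. So this sign is that of $\operatorname{Pf}A(x)$.

### Proof of Theorem 2

**(a)** For traceless $x_j$, we have $\alpha=\beta=(-1)^nx_1\cdots x_{2n}$. By (5), the product of the reflections of $\mathbb R^3$ is 1 exactly when $x_1\cdots x_{2n}=\pm1$. By (6), the sign determines the component containing $\Phi(x)$.

Conjugation acts through $SO(3)$, and $O(3)=SO(3)\times\{\pm1\}$. The abelian tuples are those of rank 1. Kirk's binary dihedral locus consists of the coplanar tuples, which are those of rank at most 2. The global assertions now follow from Theorem 3 with $d=3$ and $c=1$.

For the local assertion, let $q|_V$ have rank one. Near $V$, choose a holomorphic frame in which the restriction of $q$ is $1\oplus B$, where $B$ is complex symmetric of size $n-1$. By Lemma 4.2, $B$ is a submersion at $V$. Since $OG(n,2n)$ has complex dimension $n(n-1)/2$, the map $B$ is a chart.

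In this chart, $\widetilde D_3$ consists of the pairs
$$(B,w')=(aa^\top+bb^\top,\ ab^\top-ba^\top),\qquad a,b\in\mathbb C^{n-1}.$$
The injective linear map
$$(B,w')\mapsto B+iw'=(a-ib)(a+ib)^\top$$
identifies these pairs with the matrices of rank at most one. It turns $w'\mapsto-w'$ into transposition.

**(b)** On $\mathbb R^3$ we have $r_x=-\operatorname{Ad}_x$. For odd $k$, the product of the reflections is therefore $-1$ exactly when $x_1\cdots x_k=\pm1$. The map $x\mapsto-x$ exchanges the two signs. So $R(S^2,2g+1)=M(2g+1,c)$ for $c=-1\in O(3)$.

Apply Theorem 3 with $d=m=3$ and $r=g-1$. All these tuples span $\mathbb R^3$, so the Gram map is a smooth embedding. The map $\Phi$ is smooth and bi-Lipschitz, hence a smooth embedding.

**(c)** Let $n=g+1$. Join a base point of $S^2$ to $2n$ branch points by otherwise disjoint arcs. Their preimage in the double cover $F_g$ is a graph with two vertices and $2n$ edges. Its complement consists of two discs, attached along the words $\alpha$ and $\beta$.

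Assign holonomy $x_j$ to the $j$-th edge. Gauge transformations at the two vertices act by $x_j\mapsto px_j\bar p'$, that is, through $SO(4)$. Hence
$$R(F_g)=\{\alpha=\beta=1\}/SO(4).$$
The hyperelliptic involution reverses each edge. It acts by $x_j\mapsto\bar x_j$, which is an element of $O(4)\setminus SO(4)$. Now use (5), (6) and Theorem 3 with $d=4$ and $c=1$.

**(d)** The twisted character variety is $\{\alpha=1,\ \beta=-1\}/SO(4)$. The map $x_j\mapsto\bar x_j$ exchanges $\alpha$ and $\beta$. By (5), this space is $M(2g+2,c)$ for $c=-1\in O(4)$. Conclude as in (b). ∎

### Proof of Theorem 1

Take $n=3$ above and use the gauge $x_6=1$. With the stated substitution, the relations $\alpha=\beta=1$ become the stated presentation of $\pi_1F_2$.

By Theorem 3(a), the tuples have rank at most $r=3$. Their $O(4)$-orbits and $SO(4)$-orbits therefore agree. So $\Phi$ is a semialgebraic bi-Lipschitz homeomorphism from $R(F_2)$ onto the component of $OG(3,6)$ with positive Pfaffian.

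We have $\Gamma(\rho)=2\Gamma_{A(x)}$, where
$$\Gamma_A=\sum_{j\le5}A_{j6}\gamma_j+i\sum_{j<l\le5}A_{jl}\gamma_j\gamma_l .$$
Up to a scalar, $A\mapsto\Gamma_A$ is a half-spin representation of $\mathfrak{so}(6)$. It is injective and equivariant under $\mathrm{Spin}(6)\cong SU(4)$.

A skew matrix with positive Pfaffian is $SO(6)$-conjugate to one whose only nonzero entries above the diagonal are $A_{12},A_{34},A_{56}>0$. For that matrix,
$$\Gamma_A=-A_{12}\,\sigma_3\otimes1-A_{34}\,1\otimes\sigma_3+A_{56}\,\sigma_3\otimes\sigma_3 .$$
The largest eigenvalue $A_{12}+A_{34}+A_{56}$ is simple, and its eigenline does not depend on these three numbers. It is therefore also the top eigenline of $\Gamma_J$, where $V_J=\Phi(x)$.

Moreover $\Gamma_J=4\Pi-1$, where $\Pi$ is the projection onto this line. So the map sending $J$ to the line is an equivariant diffeomorphism onto $\mathbb{CP}^3$. Up to complex conjugation, it is the classical Klein correspondence.

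Under that correspondence, $D_2$ is the singular surface of the smooth quadratic line complex $\sum z_j^2=\sum jz_j^2=0$. This is a Kummer quartic, and $D_1$ is its set of 16 nodes [GH, §6.2]. Since $x_6=1$, a representation is abelian exactly when $x$ has rank at most 2, and central exactly when $x$ has rank 1. Theorem 3(b) supplies the isotopy. ∎

### Recovering Kirk's theorem

The assignment $x\mapsto(x_1,-x_2,x_3,-x_4,x_5,-x_6)$ maps $R(S^2,6)$ to $R(F_2)$. It is pull-back to the double cover twisted by a sign character, as in [Ki]. It changes $\Phi$ only by the linear map $\operatorname{diag}(1,-1,1,-1,1,-1)$.

By Theorems 1 and 2(a), it is therefore equivalent to the double cover $w^2=\det(q|_V)$ of $\mathbb{CP}^3$, branched over the Kummer surface. Near each of the 16 abelian points, this cover is the quadric cone of singular $2\times2$ matrices. The link of that cone is the unit tangent bundle of $S^3$, which is $S^2\times S^3$.
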